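# Leading words and the existence of graded PI-exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repovš and Zaicev proved that the graded PI-exponent exists for every finite-dimensional graded simple algebra over a field of characteristic zero, graded by a commutative semigroup. We give a short proof using only elementary linear algebra. Up to a bounded factor, the codimensions count the lexicographically first words in a basis at which multilinear polynomials do not vanish. Any two such words can be concatenated and completed to a third by adding a fixed number of letters, and this forces the limit to exist. The proof works over any field and for any grading.

## 1. Introduction

Let $F$ be a field and $\Gamma$ a groupoid, that is, a set with a binary operation. Let $A=\bigoplus_{g\in\Gamma}A_g$ be a finite-dimensional, not necessarily associative $F$-algebra with $A_gA_h\subseteq A_{gh}$. It is *graded simple* if its only graded ideals are $0$ and $A$.

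Put $S=\{g: A_g\neq0\}$. For $\mathbf g=(g_1,\dots,g_n)\in S^n$, let $P_{\mathbf g}(A)$ be the space of multilinear nonassociative polynomials in $x_1,\dots,x_n$, modulo those that vanish on $A_{g_1}\times\dots\times A_{g_n}$. The $n$th *graded codimension* is
$$
c_n=c_n^{gr}(A)=\sum_{\mathbf g\in S^n}\dim P_{\mathbf g}(A).
$$
Collecting the tuples that differ by a permutation gives the formula with multinomial coefficients used in [RZ]. The *graded PI-exponent* is $\lim c_n^{1/n}$, if this limit exists. If $AA=0$, then $c_n=0$ for $n\ge2$ and the limit is $0$, so we exclude this case.

### Previous results

In characteristic zero, the exponent is known to exist for the following finite-dimensional algebras:

- simple algebras without a grading (Giambruno and Zaicev [GZ, Theorem 3]);
- graded simple algebras when $\Gamma$ is a commutative semigroup, and simple algebras for arbitrary $\Gamma$ (Repovš and Zaicev [RZ, Theorems 2 and 3], the former being their main theorem);
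- graded simple algebras for arbitrary $\Gamma$, and more generally algebras that are simple with respect to a generalized $H$-action (Gordienko [G, Theorem 6.1 and Corollary 6.2]).

These proofs rest on the representation theory of symmetric groups and on a polynomial bound for colengths. The proof in [RZ] first establishes such a bound using generic elements. It then uses asymptotic estimates for character degrees and multinomial coefficients, together with the Littlewood–Richardson rule.

### What is new

**Theorem 1.** *Let $F$ be any field, $\Gamma$ any groupoid, and $A$ a $\Gamma$-graded simple $F$-algebra of finite dimension $d$ with $AA\ne0$. Then the limit $\alpha=\lim_{n\to\infty}c_n^{1/n}$ exists. Moreover, for all $m,n\ge1$,*
$$
c_m\,c_n\le d^2\,c_{m+n+d-1}\qquad\text{and}\qquad c_m\le d\,\alpha^{\,m+d-1}.\tag{1}
$$

A simple algebra is graded simple, so this contains both Theorems 2 and 3 of [RZ].

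The main contribution is the proof in Section 2. It uses no representation theory, no colengths and no quoted results. To my knowledge, the inequalities (1) and the case of positive characteristic are also new. Section 3, which is not needed for Theorem 1, recovers Gordienko's theorem by the same argument and extends it to semiprime algebras.

Several ingredients are borrowed. Viewing polynomials as multilinear maps, and a grading as a family of projections, is standard; see [G]. Using simplicity to join two nonzero values by boundedly many multiplications comes from the earlier proofs; see [RZ, proof of Lemma 7]. Counting dimensions by leading terms is familiar from Gröbner bases, and the last step is the usual proof of Fekete's lemma [F].

The simplification comes from what is joined. In [RZ], copies of a single polynomial are joined, and one must then estimate the dimension of the module that the result generates. We join all pairs of polynomials, and tell the results apart by their leading words.

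## 2. Proof of Theorem 1

Let $\pi_g\colon A\to A_g$ be the projections. Consider expressions built from $x_1,\dots,x_n$, each used exactly once and in any order, by means of the multiplication and the projections. Let $V_n$ be the span of the multilinear maps $A^n\to A$ that they define, and call its elements *operations*. Substituting operations in disjoint sets of variables into an operation gives an operation.

We have $\dim V_n=c_n$. Indeed, the rules
$$
x=\sum_g\pi_gx,\qquad \pi_g\pi_h=\delta_{g,h}\,\pi_g,\qquad \pi_g(xy)=\sum_{hk=g}(\pi_hx)(\pi_ky)
$$
move all projections onto the variables. So $V_n$ is the sum, over $\mathbf g\in S^n$, of the spaces of maps $f(\pi_{g_1}x_1,\dots,\pi_{g_n}x_n)$ with $f$ a multilinear polynomial. The summand for $\mathbf g$ is a copy of $P_{\mathbf g}(A)$. It vanishes on homogeneous arguments with any other tuple of degrees, so the sum is direct.

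Fix an ordered basis $B$ of $A$. Write the elements of $B^n$ as words, and order them lexicographically. The *leading word* of a nonzero $f\in V_n$ is the least $u\in B^n$ with $f(u)\neq0$. Let $L_n\subseteq B^n$ be the set of leading words of all nonzero elements of $V_n$.

**Lemma 1.** $|L_n|\le c_n\le d\,|L_n|$.

*Proof.* Impose the conditions $f(u)=0$ on $f\in V_n$ one at a time, for $u\in B^n$ in increasing order. The dimension of the solution space falls from $c_n$ to $0$. It falls at $u$ exactly when $u\in L_n$, and then by at most $\dim A=d$. ∎

The next lemma is the only place where graded simplicity is used.

**Lemma 2.**

(i) *If $f\in V_n$ and $f(a_1,\dots,a_n)\ne0$, then $f^+(a_1,\dots,a_n,z)\neq0$ for some $f^+\in V_{n+1}$ and $z\in B$. In particular, every $L_n$ is nonempty.*

(ii) *For any nonzero $a,b\in A$, there are $p\in V_{d+1}$ and $w\in B^{d-1}$ with $p(a,b,w)\neq0$.*

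*Proof.* (i) Choose $g$ with $e=\pi_gf(a_1,\dots,a_n)\ne0$. If $eA=Ae=0$, then $Fe$ is a graded ideal, so $A=Fe$ and $AA=0$, a contradiction. Hence $ez\neq0$ or $ze\ne0$ for some $z\in B$. Take $f^+=(\pi_gf)\,x_{n+1}$ or $f^+=x_{n+1}(\pi_gf)$ accordingly. Starting from the identity map in $V_1$, we get $V_n\neq0$ for all $n$.

(ii) Let $I_0$ be the span of the homogeneous components of $a$, and put $I_{r+1}=I_r+AI_r+I_rA$. These are nonzero graded subspaces. If $I_{r+1}=I_r$, then $I_r$ is a graded ideal and equals $A$. So the dimensions increase strictly until they reach $d$, and $I_{d-1}=A$. Thus $A$ is spanned by elements $s(a,w)$ with $s\in V_{r+1}$, $w\in B^r$ and $0\le r\le d-1$.

By (i), applied to the identity map at $b$, there is $q\in V_2$ for which the linear map $q(b,\cdot)$ is nonzero. Hence
$$
q\bigl(b,s(a,w)\bigr)\neq0
$$
for one of these spanning elements. This is the value of an operation at $(a,b,w)$. Applying (i) another $d-1-r$ times lengthens $w$ to exactly $d-1$ letters. ∎

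**Lemma 3.** $|L_m|\,|L_n|\le|L_{m+n+d-1}|$.

*Proof.* Let $u$ and $v$ be the leading words of $f_1\in V_m$ and $f_2\in V_n$. Take $p$ and $w$ from Lemma 2(ii) for $a=f_1(u)$ and $b=f_2(v)$. Consider the operation
$$
f(X,Y,Z)=p\bigl(f_1(X),f_2(Y),Z\bigr),
$$
where $X,Y,Z$ are consecutive blocks of $m$, $n$ and $d-1$ variables. Then $f(uvw)\neq0$. On the other hand, $f(u'v'w')=0$ whenever $u'<u$ or $v'<v$, because then $f_1(u')=0$ or $f_2(v')=0$. So the leading word of $f$ begins with $uv$. Distinct pairs $(u,v)\in L_m\times L_n$ therefore give distinct words in $L_{m+n+d-1}$. ∎

*Proof of Theorem 1.* Lemmas 1 and 3 give the first inequality in (1).

Put $\alpha=\liminf c_n^{1/n}$. Since $1\le|L_n|\le d^n$, Lemma 1 gives $1\le\alpha\le d$. Fix $m$ and put $k=m+d-1$. By Lemma 3, $|L_{n+k}|\ge|L_m|\,|L_n|$ for all $n\geq1$, so by induction
$$
c_n\ge|L_n|\ge|L_m|^{\lfloor (n-1)/k\rfloor}.
$$
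Taking $n$th roots and letting $n\to\infty$ gives $\alpha\ge|L_m|^{1/k}$. Hence
$$
c_m\le d\,|L_m|\le d\,\alpha^{\,m+d-1}
$$
for every $m$, which is the second inequality in (1). It implies $\limsup c_m^{1/m}\le\alpha$, so the limit exists. ∎

## 3. A complement: operators and semiprime algebras

Let $H$ be any set of linear operators on an algebra $A$. Define $V_n$ as in Section 2, with the elements of $H$ in place of the projections, and put $c_n^H(A)=\dim V_n$. For $H=\varnothing$ these are the ordinary codimensions, and for $H=\{\pi_g\}$ they are the graded ones. For a generalized $H$-action they are the $H$-codimensions of [G], because the identity defining such an action moves all operators onto the variables [G, Section 3].

An *$H$-ideal* is an ideal invariant under $H$. Call $A\neq0$ *$H$-prime* if $IJ\neq0$ for all nonzero $H$-ideals $I$ and $J$, and *$H$-semiprime* if this holds whenever $I=J$. The $H$-simple algebras of [G] are $H$-prime.

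**Theorem 2.** *Let $A$ be a finite-dimensional $H$-semiprime algebra over any field. Then $\alpha=\lim c_n^H(A)^{1/n}$ exists, and $c_n^H(A)=O(\alpha^n)$.*

*Proof.* Suppose first that $A$ is $H$-prime, of dimension $d$. It suffices to prove Lemma 2 with $p\in V_{2d}$ and $w\in B^{2d-2}$. The rest of the proof of Theorem 1 then applies with $2d-2$ in place of $d-1$.

For $a\neq0$, let $I_r(a)$ be the span of all $s(a,w)$ with $s\in V_{j+1}$, $w\in B^j$ and $0\le j\le r$. This subspace contains $a$, is $H$-invariant, and satisfies $AI_r(a)+I_r(a)A\subseteq I_{r+1}(a)$.

For (i), let $a=f(a_1,\dots,a_n)\neq0$. The space $I_0(a)$ cannot annihilate $A$ on both sides, since it would then be a nonzero $H$-ideal with zero square. So $f^+=s(f)\,x_{n+1}$ or $f^+=x_{n+1}\,s(f)$ works for some $s\in V_1$.

For (ii), counting dimensions gives $I_r(a)=I_{r+1}(a)$ for some $r\le d-1$. So $I_{d-1}(a)$ contains a nonzero $H$-ideal, and so does $I_{d-1}(b)$. By primeness, $s(a,w)\,s'(b,w')\neq0$ for some operations $s,s'$ and words $w,w'$ of length at most $d-1$. Now use (i) to lengthen $ww'$ to exactly $2d-2$ letters. This settles the prime case.

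Now let $A$ be $H$-semiprime. For each minimal nonzero $H$-ideal $M$, choose an $H$-ideal $Q_M$ maximal among those not containing $M$. Then $M\cap Q_M=0$ and $0\ne MM\subseteq M$, so the image of $M$ in $A/Q_M$ has nonzero square. Every nonzero $H$-ideal of $A/Q_M$ contains this image, so $A/Q_M$ is $H$-prime.

The intersection of all the $Q_M$ contains no minimal nonzero $H$-ideal, so it is zero. As $\dim A<\infty$, finitely many of them, say $Q_1,\dots,Q_t$, already have zero intersection. Every operation on $A$ induces one on $A/Q_i$, and every operation on $A/Q_i$ arises in this way. An operation that induces zero for all $i$ takes values in $\bigcap_iQ_i=0$. Therefore
$$
\max_i c_n^H(A/Q_i)\le c_n^H(A)\le\sum_{i=1}^t c_n^H(A/Q_i).
$$
Both assertions now follow from the prime case, with $\alpha$ the largest of the exponents of the algebras $A/Q_i$. ∎
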